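\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{formula}{Formula}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\la}{\lambda_g\lambda_{g-1}}
\newcommand{\Ab}{\overline{\mathcal A}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Hz}{\mathcal H^0}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{Evaluating all Hurwitz classes in the socle\\ using only genus zero Hurwitz numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The class $\la$ evaluates the socle of the tautological ring of $\mathcal M_g$. Bertram, Cavalieri and Todorov reduced its integral to Hurwitz numbers for covers of $\mathbb P^1$ with two points of full ramification and simple ramification elsewhere. We prove a master relation (Theorem \ref{master}) for any number of arbitrary profiles. It expresses the push-forward of $\la$ to $\Mb_{0,n}$ as a double residue of series built from genus zero Hurwitz numbers. As a consequence, every Hurwitz class in the socle is an explicit combination of the fully ramified ones, with coefficients independent of the genus (Theorem \ref{socle}). When each profile is a single cycle, the evaluation is a positive sum of Kostka numbers (Theorem \ref{pure}).
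\end{abstract}

\section*{Introduction}

The covers of $\mathbb P^1$ with given ramification profiles sweep out a cycle in the moduli space of curves, and its class is tautological (\cite{FP}). The group $R^{g-2}(\mathcal M_g)$ is one-dimensional, and a class in it is determined by its integral against $\la$ (\cite{Lo}, \cite{Fa}). Let $\mathcal D_{dd}(u)$ be the generating function of these integrals for the spaces $\Ab^g_{dd}$ of degree $d$ covers with two full and $2g$ simple branch points. The main theorem of Bertram, Cavalieri and Todorov \cite{BCT} is the relation
\begin{equation}\label{bct}
\mathcal{CY}_d(u)=\frac{(-1)^{d-1}d!}{d^d}\,\mathcal H_{(d)}(u)\,e^{d\,\mathcal D_{dd}(u)}
\end{equation}
with the Calabi--Yau cap $\mathcal{CY}_d$ and the one-part Hurwitz series $\mathcal H_{(d)}$. It recovers the evaluation of Faber, Looijenga and Bryan--Pandharipande (\cite{BP}):
\begin{equation}\label{dd}
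\mathcal D_{dd}(u)=\ln\frac{d\sin(u/2)}{\sin(du/2)}
=\sum_{g\ge1}\frac{|B_{2g}|}{2g}\,(d^{2g}-1)\,\frac{u^{2g}}{(2g)!}.
\end{equation}

Later work has treated one arbitrary profile (\cite{GJV}, where genus zero Hurwitz numbers already govern the answer) and two arbitrary profiles (\cite{Ha}, \cite{CMW}), in the setting of relative stable maps. In genus one, Lian \cite{Li} found closed formulas for four profiles that are single cycles. For general profiles the integrals can be computed one at a time, by localization (\cite{FP}) or by Grothendieck--Riemann--Roch (\cite{Ts}, \cite{Zh}, \cite{LMN}). We are not aware of an earlier closed evaluation in that generality. The following relation holds for all genera, degrees and profiles, and for spaces of covers of any dimension.

\begin{theorem}\label{master}
For all $g\ge1$ and $n\ge3$, the following identity holds with coefficients in $A^{2g-1}(\Mb_{0,n})_{\mathbb Q}$:
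\begin{multline*}
\sum_{\bmu\text{ of genus }g}t_*(\la)\,p^\bmu
=-\frac{|B_{2g}|}{4g}\sum_{\substack{S\subset\{1,\dots,n\}\\ |S|\ge2g+2}}\kappa_S\sum_{j\ge1}\frac{q^j}{j^2}\\
\times\Res_x\Res_y\frac{G(x)^jG(y)^j}{(x-y)^{2g}}
\prod_{i\in S}\bigl(P_i(x)^j-P_i(y)^j\bigr)\prod_{i\notin S}P_i(y)^j,
\end{multline*}
where
\begin{description}
\item[$t:\Ab_\bmu\to\Mb_{0,n}$] is the target map of the space of connected admissible covers with profiles $\bmu=(\mu^1,\dots,\mu^n)$ (section \ref{hodge}).
\item[$p^\bmu$] is a monomial recording the profiles and, as the exponent of $q$, the degree.
\item[$\kappa_S$] is the pull-back of $\kappa_{2g-1}$ from $\Mb_{0,S}$.
\item[$G,P_1,\dots,P_n$] are series built from genus zero Hurwitz numbers. They do not depend on $g$ (section \ref{hurwitz}).
\end{description}
\end{theorem}

Intersecting with classes on $\Mb_{0,n}$ gives in particular all integrals of $\la$ against $\psi$ classes of the target.

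\medskip

The socle is the case of $2g+2$ branch points. Fix $n\ge2$ partitions $\mu^i\ne(1^d)$ of $d$, and put $a_i=d-\ell(\mu^i)-1$. We call $\bmu$ a \emph{socle datum} if
\[
a_1+\dots+a_n=2d-4.
\]
For each $g\ge1$ with $2g+2\ge n$, adding $2g+2-n$ simple branch points gives a space $\Ab^g_\bmu$ of genus $g$ covers, of dimension $2g-1$. Every Hurwitz space of genus $g$ covers of $\mathbb P^1$ of this dimension arises in this way. For $g\ge2$ it defines a class $[\mathcal A^g_\bmu]\in R^{g-2}(\mathcal M_g)$. Write $K_{\nu,\mathbf a}$ for the Kostka number, which counts semistandard tableaux of shape $\nu$ and content $\mathbf a=(a_1,\dots,a_n)$.

\begin{theorem}\label{socle}
Let $\bmu$ be a socle datum. The rational numbers $N_j(\bmu)$ given by the residue (\ref{N}) do not depend on $g$, and
\[
\int_{\Ab^g_\bmu}\la=\frac{|B_{2g}|}{2g}\sum_{j=2}^dN_j(\bmu)\,(j^{2g}-1).
\]
For $g\ge2$ this says that $[\mathcal A^g_\bmu]=\sum_{j=2}^dN_j(\bmu)\,[\mathcal A^g_{jj}]$. The last coefficient is
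\[
N_d(\bmu)=K_{(d-2,d-2),\mathbf a}\prod_{i=1}^n\frac{(\ell(\mu^i)-1)!}{|\Aut\mu^i|}>0,
\]
and the integral vanishes for at most $d-2$ values of $g$.
\end{theorem}

\noindent\textbf{Remark:} Let $\mathcal D_\bmu(u)=\sum_g\bigl(\int_{\Ab^g_\bmu}\la\bigr)u^r/r!$, where $r=2g+2-n$. Combining Theorem \ref{socle} with (\ref{bct}) and (\ref{dd}) extends relation (\ref{bct}) to every socle datum:
\[
\mathcal D_\bmu(u)=\partial_u^{\,n-2}\sum_{j=2}^d\frac{N_j(\bmu)}{j}\,
\ln\left(\frac{(-1)^{j-1}j^j}{j!}\,\frac{\mathcal{CY}_j(u)}{\mathcal H_{(j)}(u)}\right).
\]

When each profile has only one nontrivial cycle, we can evaluate all the residues.

\begin{theorem}\label{pure}
Let $\bmu$ be a socle datum with $\mu^i=(a_i+2,1,\dots,1)$ for all $i$. Then
\[
\int_{\Ab^g_\bmu}\la=\frac{|B_{2g}|}{2g}\sum_\nu K_{\nu,\mathbf a}
\Bigl((\nu_1-\nu_3+2)^{2g}-(\nu_1-\nu_2+1)^{2g}\Bigr),
\]
where the sum is over $\nu_1\ge\nu_2\ge\nu_3\ge\nu_4\ge0$ with $\nu_1+\nu_4=\nu_2+\nu_3=d-2$. In particular, the integral is always positive.
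\end{theorem}

For $\bmu=((d),(d))$ only $\nu=(d-2,d-2,0,0)$ contributes, and we get (\ref{dd}). For $g=1$ we get the counts of \cite{Li}. Positivity does not extend to all profiles (section \ref{examples}).

\medskip

The proof starts from Grothendieck--Riemann--Roch, not from localization. It uses that $\la$ is a multiple of a Chern character, and it does not treat the classes $\lambda_g\lambda_{g-i}$ with $i>1$. The main step is an involution on pairs of ribbons in Young diagrams, which turns a character sum into a residue. To extract the connected genus $g$ part we use ideas from the asymptotic character theory of Kerov, Biane, Ivanov--Olshanski and \'Sniady (\cite{Bi}, \cite{IO}, \cite{Sn}). The equations defining $P_i$ are a formal version of the large $N$ character formulas of Kazakov, Staudacher and Wynter \cite{KSW}.

\section{The Generating Functions}

Here we define the series in Theorem \ref{master} and collect the known formulas that the proof uses. Series in $x$ are expanded in decreasing powers, and $\Res_x$ denotes the coefficient of $x^{-1}$.

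\subsection{Genus Zero Hurwitz Numbers}\label{hurwitz}

For a partition $\mu$, let $\ell(\mu)$ be its length and $|\Aut\mu|$ the product of the factorials of the multiplicities of all its parts. Let $\bmu=(\mu^1,\dots,\mu^n)$ be partitions of $d$, where $(1^d)$ is now allowed. The \emph{genus} of $\bmu$ is defined by
\begin{equation}\label{RH}
2-2g=2d-\sum_i\bigl(d-\ell(\mu^i)\bigr).
\end{equation}
The Hurwitz number $H_\bmu$ is $1/d!$ times the number of transitive tuples $(\sigma_1,\dots,\sigma_n)$ in $S_d$ with cycle types $\mu^i$ and product $1$. Put $H^0_\bmu=H_\bmu$ if $\bmu$ has genus zero, and $H^0_\bmu=0$ otherwise.

Take variables $q$ and $p_{i,k}$ for $1\le i\le n$ and $k\ge2$. Set
\[
p_{i,1}=1,\qquad p^\bmu=q^d\prod_{i=1}^n\prod_{k\in\mu^i}p_{i,k}.
\]
The monomial $p^\bmu$ determines $\bmu$. Define
\[
\Hz_1=\sum_\bmu d\,H^0_\bmu\,p^\bmu,\qquad
\Hz_k=\sum_{\bmu,\ d\ge k}k\,H^0_{\bmu,(k,1^{d-k})}\,p^\bmu\quad(k\ge2).
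\]
The series $G(x)=x^{-1}+O(x^{-3})$ is defined by inverting
\begin{equation}\label{G}
x=\frac1G+\sum_{k\ge1}\Hz_k\,G^k.
\end{equation}
The series $P_i(x)\in\mathbb Q[x][[q,p]]$ equals $1$ at $q=p=0$ and is defined by
\begin{equation}\label{P}
\Res_x\bigl(G(x)P_i(x)\bigr)^k=k\,p_{i,k}\qquad\text{for all }k\ge1.
\end{equation}

\noindent\textbf{Remark:} The system (\ref{P}) has exactly one solution. Let $M\ne1$ be a monomial in $q,p$, and let $A_M(x)$ be its coefficient in $P_i$. Since $G=x^{-1}$ at $q=0$, the coefficient of $M$ on the left of (\ref{P}) is $k[x^{k-1}]A_M$ plus terms involving only those $A_{M'}$ with $M'$ a proper divisor of $M$. These terms vanish for large $k$, because $G^k=O(x^{-k})$. So the $A_M$ are determined recursively and are polynomials. The same argument gives uniqueness modulo any ideal generated by monomials.

\subsection{The Class $\la$ on Admissible Covers}\label{hodge}

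For $n\ge3$, let $\Ab_\bmu$ be the stack of connected admissible covers of stable $n$-pointed rational curves, with profile $\mu^i$ over the $i$th point (\cite{ACV}). As in \cite{BCT}, only the points of the target are marked. Thus $t:\Ab_\bmu\to\Mb_{0,n}$ has degree $H_\bmu$. Let $\mathbb E$ be the Hodge bundle of the source. If $\bmu$ has genus $g$, Mumford's relation $c(\mathbb E)c(\mathbb E^*)=1$ gives (\cite{Mu}, \cite{Fa})
\begin{equation}\label{ch}
\la=(-1)^{g-1}(2g-1)!\,\ch_{2g-1}(\mathbb E).
\end{equation}

Fix $g\ge1$. For $I\subset\{1,\dots,n\}$ define classes $\theta_I=\theta_{I^c}$ on $\Mb_{0,n}$ by
\[
\theta_\emptyset=\kappa_{2g-1},\qquad
\theta_{\{i\}}=-\psi_i^{2g-1},\qquad
\theta_I=\iota_{I*}\sum_{a+b=2g-2}(-1)^a\psi^a\bar\psi^b .
\]
In the last case $2\le|I|\le n-2$, the map $\iota_I$ is the inclusion of the boundary divisor separating $I$ from $I^c$, and $\psi,\bar\psi$ are the cotangent classes at the node. The $\kappa$ classes are defined using the log dualizing sheaf.

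Let $\sigma_I$ be the product of the $\sigma_i$ with $i\in I$, in increasing order. Put
\[
W_I(\bmu)=\frac1{d!}\sum_{(\sigma_i)}\ \sum_{c\text{ a cycle of }\sigma_I}|c|^{1-2g}.
\]
The first sum is over transitive tuples with cycle types $\bmu$ and $\sigma_I\sigma_{I^c}=1$. Fixed points count as cycles.

\begin{formula}[\cite{Mu}, \cite{Ts}; see also \cite{Zh} and \cite{LMN}, Thm D]\label{grr}
For $\bmu$ of any genus,
\[
\boxed{\ t_*\ch_{2g-1}(\mathbb E)=\frac{B_{2g}}{2\,(2g)!}\sum_{I\subset\{1,\dots,n\}}W_I(\bmu)\,\theta_I.\ }
\]
\end{formula}

\noindent\textbf{Remark:} This is Mumford's formula for the source curve, marked at all preimages of the $n$ points. The log dualizing sheaf of the source is pulled back from the target, so its $\kappa$ class is $d\,t^*\kappa_{2g-1}$. At a point or a branch of a node with ramification index $k$, the $\psi$ class is $1/k$ times that of the target. The divisor defined by the smoothing parameter of such a node is also $1/k$ times that of the target. Each marked point or node of index $k$ therefore carries a factor $k^{1-2g}$, and these points or nodes correspond to the cycles of $\sigma_I$. The factor $1/2$ accounts for $I\leftrightarrow I^c$.

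\subsection{Characters}\label{characters}

For a Young diagram $\alpha$ with $d$ boxes, let $\chi_\alpha$ be the irreducible character of $S_d$. Let $C_\mu$ be the conjugacy class of type $\mu$, and put
\[
\delta_\alpha=\frac{\dim\alpha}{d!},\qquad
f_\mu(\alpha)=\frac{|C_\mu|\,\chi_\alpha(\mu)}{\dim\alpha},\qquad
F_i(\alpha)=\sum_{\mu\vdash d}f_\mu(\alpha)\prod_{k\in\mu}p_{i,k}.
\]
Then $\delta_\alpha F_i(\alpha)$ is the Schur function $s_\alpha$ with power sums $p_{i,k}$. By Frobenius' formula, the number of tuples $(\sigma_i)_{i\in I}$ with types $\mu^i$ and product $\tau$ is
\begin{equation}\label{frob}
\sum_\alpha\delta_\alpha\,\chi_\alpha(\tau)\prod_{i\in I}f_{\mu^i}(\alpha).
\end{equation}
In particular, possibly disconnected covers are counted by
\[
Z=\sum_\rho q^{|\rho|}\delta_\rho^2\prod_{i=1}^nF_i(\rho).
\]

Encode a diagram $\rho$ by the set $\{\rho_r-r+\frac12:r\ge1\}$. Adding a \emph{$k$-ribbon} to $\rho$ means replacing an element $b$ by a number $b+k$ that is not in the set. If $\alpha$ is the result, the sign $\epsilon(\alpha/\rho)$ is $-1$ raised to the number of elements strictly between $b$ and $b+k$. The \emph{center} of the ribbon is $x_{\alpha/\rho}=b+k/2$. Its boxes have contents $x_{\alpha/\rho}+s$, where $s$ runs through
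\[
J_k=\Bigl\{-\tfrac{k-1}2,\,-\tfrac{k-3}2,\,\dots,\,\tfrac{k-1}2\Bigr\}.
\]
The Murnaghan--Nakayama rule says that $p_ks_\rho=\sum_\alpha\epsilon(\alpha/\rho)s_\alpha$, summed over all ways to add a $k$-ribbon.

Let $c_r(\rho)$, for $r\ge0$, be the sum of the $r$th powers of the contents of the boxes of $\rho$. These functions are algebraically independent. Grade $\Lambda=\mathbb Q[c_0,c_1,\dots]$ by the \emph{weight} $\wt c_r=r+2$. Kerov's series is the following product over the contents $c$ of the boxes of $\rho$:
\[
\Gamma(x)=\frac1x\prod_c\frac{(x-c)^2}{(x-c)^2-1}.
\qquad\text{Put}\quad\Gamma_k(x)=\prod_{s\in J_k}\Gamma(x+s).
\]
For $k\ge2$, the coefficient of $x^{-k}$ in $\ln(x\Gamma)$ is $(k-1)c_{k-2}$ plus terms of lower weight. So $\Gamma$ has coefficients in $\Lambda$, and our grading induces the weight filtration of \cite{IO}.

For a partition $\eta$, define
\[
\Sigma_\eta(\rho)=\frac{|\rho|!}{(|\rho|-|\eta|)!}\,
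\frac{\chi_\rho(\eta\cup1^{|\rho|-|\eta|})}{\dim\rho}
\]
if $|\rho|\ge|\eta|$, and $\Sigma_\eta(\rho)=0$ otherwise.

\begin{formula}[\cite{IO}, \S\S3--4]\label{io}
The $\Sigma_\eta$ with $|\eta|+\ell(\eta)\le w$ form a basis of the elements of $\Lambda$ of weight at most $w$. Moreover,
\[
\boxed{\ \Sigma_\eta=\prod_{k\in\eta}\Sigma_k+(\text{lower weight}),\qquad
\Sigma_k=-\frac1k\Res_x\frac1{\Gamma_k(x)}.\ }
\]
\end{formula}

If $\eta$ has no part equal to $1$, the coefficient of $\prod_{k\in\eta}p_{i,k}$ in $F_i$ is a constant multiple of $\Sigma_\eta$. Hence $F_i$ lies in $\Lambda[[p]]$, and its constant term is $1$.

\section{Proof of theorems}

\subsection{Residue Computation}

\subsubsection{The Set-up}

Fix $g\ge1$ and $n\ge3$, and sum over $\bmu$ of all degrees and genera:
\[
\Phi=\sum_\bmu p^\bmu\sum_IW_I(\bmu)\,\theta_I.
\]
By (\ref{ch}) and Formula \ref{grr}, the left side of Theorem \ref{master} is $|B_{2g}|/4g$ times the genus $g$ part of $\Phi$. Introduce the multilinear polynomial
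\[
\Theta(X,Y)=\sum_I\theta_I\prod_{i\in I}X_i\prod_{i\notin I}Y_i .
\]

\begin{lemma}\label{theta}
$\displaystyle\Theta(X,Y)=\sum_{|S|\ge2g+2}\kappa_S\prod_{i\in S}(X_i-Y_i)\prod_{i\notin S}Y_i$.
\end{lemma}

\begin{proof}
If $\pi$ forgets a point $*$, then $\pi^*\theta_I=\theta_I+\theta_{I\cup\{*\}}$. For $\theta_\emptyset$ and $\theta_{\{i\}}$ these are the usual comparison formulas for $\kappa$ and $\psi$ classes. For a boundary term, comparing $\psi$ and $\bar\psi$ with their pull-backs produces two corrections. Both lie on the stratum where $*$ is on a bridge between $I$ and $I^c$. The coefficients of $\psi^a\bar\psi^b$ in them are $-(-1)^{a+1}$ and $-(-1)^a$, so they cancel.

Now write $X_i=(X_i-Y_i)+Y_i$. The coefficient of $\prod_{i\in S}(X_i-Y_i)\prod_{i\notin S}Y_i$ in $\Theta$ is $\sum_{I\supset S}\theta_I$. If $|S|\ge3$, this equals $\kappa_S$ by the pull-back rule, and it vanishes for dimension reasons when $|S|<2g+2$. If $|S|<3$, choose a three-element set $T\supset S$. The sum is then pulled back from the point $\Mb_{0,T}$, so it vanishes.
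\end{proof}

The sum over cycles in $W_I$ is additive over the orbits of a tuple. By the exponential formula, $Z\Phi$ is therefore given by the same expression as $\Phi$ without the transitivity condition.

Let $m_k(\tau)$ be the number of $k$-cycles of $\tau\in S_d$. A permutation with a chosen $k$-cycle consists of one of $d!/(k(d-k)!)$ cycles and a permutation of the other letters. The Murnaghan--Nakayama rule and orthogonality in $S_{d-k}$ then give
\[
\frac1{d!}\sum_\tau m_k(\tau)\chi_\alpha(\tau)\chi_\beta(\tau)
=\frac1k\sum_\rho\epsilon(\alpha/\rho)\,\epsilon(\beta/\rho),
\]
where both $\alpha/\rho$ and $\beta/\rho$ are $k$-ribbons.

Let $\mathfrak R_k$ be the set of such triples $(\rho,\alpha,\beta)$ with $\alpha\ne\beta$. A triple has \emph{length} $k$, \emph{gap} $|x_{\alpha/\rho}-x_{\beta/\rho}|$ and \emph{sign} $\epsilon=\epsilon(\alpha/\rho)\epsilon(\beta/\rho)$. Apply (\ref{frob}) to $I$ and to $I^c$. The terms with $\alpha=\beta$ vanish by Lemma \ref{theta}. With $F=(F_1,\dots,F_n)$ we obtain
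\begin{equation}\label{first}
Z\Phi=\sum_{k\ge1}\ \sum_{\mathfrak R_k}\epsilon\,q^{|\alpha|}\delta_\alpha\delta_\beta\,
\frac{\Theta(F(\alpha),F(\beta))}{k^{2g}}.
\end{equation}

\subsubsection{The Strategy}

Formula (\ref{first}) mixes all genera and includes disconnected covers. We first replace the length in the denominator by the gap. The summand then becomes a polynomial in the two centers, and the sum over ribbons becomes a double residue. In a suitable grading, genus $g$ is the highest part of this residue. That part depends only on covers of genus zero.

\subsubsection{The sum over ribbons}

\begin{lemma}\label{swap}
There is an involution of $\bigsqcup_k\mathfrak R_k$ that fixes $\alpha$ and $\beta$, exchanges length and gap, and reverses the sign.
\end{lemma}

\begin{proof}
Take a triple of length $k$ and gap $j$. By symmetry we may assume $x_{\alpha/\rho}>x_{\beta/\rho}$. The three sets encoding the diagrams have the form
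\[
\rho=L\sqcup\{b,\,b+j\},\qquad
\alpha=L\sqcup\{b,\,b+j+k\},\qquad
\beta=L\sqcup\{b+j,\,b+k\},
\]
with $j\ne k$. The descriptions of $\alpha$ and $\beta$ are symmetric in $j$ and $k$. Replacing $\rho$ by $L\sqcup\{b,b+k\}$ gives a triple of length $j$ and gap $k$, and this operation is an involution.

Let $e(v)$ be the number of elements of $L$ greater than $v$. The elements of $L$ contribute
\[
(-1)^{e(b)+e(b+j)+e(b+k)+e(b+j+k)}
\]
to the sign of each triple. The original triple has one more factor $-1$ exactly when $j<k$, because then $b$ jumps over $b+j$. The new triple has one exactly when $k<j$.
\end{proof}

Thus (\ref{first}) becomes
\begin{equation}\label{second}
Z\Phi=-\sum_{j\ge1}\ \sum_{\mathfrak R_j}\epsilon\,q^{|\alpha|}\delta_\alpha\delta_\beta\,
\frac{\Theta(F(\alpha),F(\beta))}{(x_{\alpha/\rho}-x_{\beta/\rho})^{2g}}.
\end{equation}

The next lemma is the counterpart, for adding ribbons, of the classical residue formula for $\Sigma_k$ in Formula \ref{io}.

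\begin{lemma}\label{ribbon}
For a diagram $\rho$ and a polynomial $A$, summing over all ways to add a $j$-ribbon gives
\[
\sum_\alpha\epsilon(\alpha/\rho)\,\delta_\alpha\,A(x_{\alpha/\rho})
=\frac{\delta_\rho}{j}\Res_x\Gamma_j(x)A(x),
\]
where $\Gamma_j$ is evaluated at $\rho$.
\end{lemma}

\begin{proof}
Take $m\ge\ell(\rho)+j$, and put $l_r=\rho_r-r+m$ and $\varphi(v)=\prod_{r=1}^m(v-l_r)$. Then $\delta_\rho=\prod_{r<s}(l_r-l_s)/\prod_rl_r!$. We have
\[
\Gamma(v+1-m)=\frac{\varphi(v+1)}{(v+1)\varphi(v)},
\]
since this holds for the empty diagram and adding a box multiplies both sides by the same factor. With $x=v-m+(j+1)/2$ it follows that
\[
\Gamma_j(x)=\frac{\varphi(v+j)}{(v+1)\cdots(v+j)\,\varphi(v)}.
\]
The numbers $0,\dots,j-1$ occur among the $l_r$, so $(v+1)\cdots(v+j)$ divides the numerator. The poles are therefore simple, and lie at those $v=l_r$ for which $l_r+j$ is not among the $l_s$. In the variable $x$ these are the centers of the ribbons that can be added. The residue at such a pole is
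\[
j\,\frac{l_r!}{(l_r+j)!}\prod_{s\ne r}\frac{l_r+j-l_s}{l_r-l_s}
=j\,\epsilon(\alpha/\rho)\,\frac{\delta_\alpha}{\delta_\rho}.
\]
The residue theorem finishes the proof.
\end{proof}

Define a ring homomorphism
\[
T_j:\Lambda\to\Lambda[x],\qquad c_r\mapsto c_r+\sum_{s\in J_j}(x+s)^r.
\]
If $\alpha/\rho$ is a $j$-ribbon, then $\phi(\alpha)$ is the value of $T_j\phi$ at $\rho$ and $x=x_{\alpha/\rho}$. Put
\[
Q_{i,j}(x)=\frac{T_jF_i}{F_i}\in\Lambda[x][[p]],\qquad Q_j=(Q_{1,j},\dots,Q_{n,j}).
\]
Lemma \ref{ribbon} turns the Murnaghan--Nakayama rule into the identity
\begin{equation}\label{MN}
\Res_x\Gamma_j(x)\,Q_{i,j}(x)=j\,p_{i,j}\qquad(j\ge1).
\end{equation}

For $\phi\in\Lambda$ define the average
\[
\langle\phi\rangle=\frac1Z\sum_\rho q^{|\rho|}\delta_\rho^2\,\phi(\rho)\prod_{i=1}^nF_i(\rho),
\]
and extend it linearly over $x,y,q,p$.

By Lemma \ref{theta}, each coefficient of $\Theta(Q_j(x),Q_j(y))$ is a polynomial divisible by $(x-y)^{2g+2}$. Its quotient by $(x-y)^{2g}$ is thus a polynomial that vanishes for $x=y$. We may therefore restore the terms $\alpha=\beta$ in (\ref{second}) and apply Lemma \ref{ribbon} to $\alpha$ and $\beta$ separately. Since $\Theta$ is linear in each pair $(X_i,Y_i)$, the factor $\prod_iF_i(\rho)$ comes out, and we get
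\begin{equation}\label{exact}
\Phi=-\sum_{j\ge1}\frac{q^j}{j^2}\Res_x\Res_y
\left\langle\Gamma_j(x)\Gamma_j(y)\,\frac{\Theta(Q_j(x),Q_j(y))}{(x-y)^{2g}}\right\rangle .
\end{equation}

\subsubsection{The contributing terms}

Extend the weight by
\[
\wt x=\wt y=1,\qquad\wt q=2,\qquad\wt p_{i,k}=1-k.
\]
A series has weight at most $w$ if all its monomials do. Each residue raises the weight by $1$. By (\ref{RH}), $p^\bmu$ has weight $2-2g$ exactly when $\bmu$ has genus $g$.

The series $\Gamma$ has weight at most $-1$. Let $\bar\Gamma=x^{-1}+O(x^{-3})$ be its part of weight $-1$. Shifting $x$ by a constant changes only the terms of lower weight, so
\begin{equation}\label{gamma}
\Gamma_j=\bar\Gamma^j+(\text{lower weight}).
\end{equation}

The following lemma is a form of the approximate factorization of characters (\cite{Sn}). We give a direct proof.

\begin{lemma}\label{power}
There is a series $\bar Q_i\in\Lambda[x][[p]]$, homogeneous of weight $0$ and equal to $1$ at $p=0$, such that $Q_{i,j}=\bar Q_i^{\,j}+(\text{negative weight})$ for all $j\ge1$.
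\end{lemma}

\begin{proof}
The derivation $\partial=\sum_rx^r\,\partial/\partial c_r$ lowers the weight by $2$. If $\phi\in\Lambda$ is homogeneous of weight $w$, Taylor's formula gives
\[
(T_j-1)\phi=j\,\partial\phi+(\text{weight}<w-2).
\]
We have $Q_{i,j}=\exp((T_j-1)\ln F_i)$. It suffices to show that $\ln F_i$ has weight at most $2$. Then we can take $\bar Q_i=\exp(\partial L_i)$, where $L_i$ is its part of weight $2$.

Suppose not. Choose a monomial $M$ in $p$, minimal under divisibility, whose term $\phi M$ in $\ln F_i$ has top weight $w>2$. Since $\wt M\le0$, the top homogeneous part $\bar\phi$ of $\phi$ is not constant. By minimality, the proper divisors of $M$ contribute only weights at most $0$ to $Q_{i,j}$. So the $M$-term of $Q_{i,j}$ is $j(\partial\bar\phi)M$ plus terms of weight less than $w-2$.

The right side of (\ref{MN}) has weight $1-j$. Comparing the $M$-terms of weight $1-j+(w-2)$ gives
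\[
\Res_x\bar\Gamma^j\,\partial\bar\phi=0\qquad\text{for all }j\ge1.
\]
But $\partial\bar\phi$ is a nonzero polynomial in $x$. For $j=1+\deg_x\partial\bar\phi$, this residue is its leading coefficient. This is a contradiction.
\end{proof}

\begin{lemma}\label{average}
The average $\langle\,\cdot\,\rangle$ does not raise the weight. For $\phi\in\Lambda$ homogeneous of weight $w$, let $\ev(\phi)$ be the part of $\langle\phi\rangle$ of weight $w$. Then $\ev$ extends to a ring homomorphism $\Lambda\to\mathbb Q[[q,p]]$. Applied to coefficients, it gives
\[
\ev(\bar\Gamma)=G,\qquad\ev(\bar Q_i)=P_i.
\]
\end{lemma}

\begin{proof}
Fix a permutation $\tau$ of $\{1,\dots,|\eta|\}$ of type $\eta$. An injection $\iota$ of this set into $\{1,\dots,d\}$ transports $\tau$ to an element $\tau_\iota\in S_d$ that fixes the other letters. The central element $\sum_\iota\tau_\iota$ acts on the representation $\rho$ by $\Sigma_\eta(\rho)$. By (\ref{frob}), $Z\langle\Sigma_\eta\rangle$ counts the tuples $(\sigma_1,\dots,\sigma_n,\iota)$ with $\sigma_1\cdots\sigma_n\tau_\iota=1$, each with the factor $p^\bmu/d!$.

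Division by $Z$ leaves the tuples in which every orbit contains one of the $\ell(\eta)$ labelled cycles of $\tau_\iota$. The corresponding cover has $b\le\ell(\eta)$ components, say of genera $h_1,\dots,h_b$. By Riemann--Hurwitz,
\[
\wt p^\bmu=\sum_{r=1}^b(2-2h_r)+|\eta|-\ell(\eta)\le|\eta|+\ell(\eta).
\]
Equality holds exactly when each labelled cycle lies on its own rational component. For $\eta=(k)$, a given $\tau_\iota$ comes from $k$ injections if $k\ge2$, and from $d$ injections if $k=1$. These are the factors in the definition of $\Hz_k$. Hence
\[
\langle\Sigma_\eta\rangle=\prod_{k\in\eta}\Hz_k+\bigl(\text{weight}<|\eta|+\ell(\eta)\bigr).
\]
Together with Formula \ref{io}, this shows that the average does not raise the weight. By the same formula, the top parts $\bar\Sigma_\eta=\prod_{k\in\eta}\bar\Sigma_k$ form a homogeneous basis of $\Lambda$. We have found that $\ev(\bar\Sigma_\eta)=\prod_{k\in\eta}\Hz_k$, so $\ev$ is multiplicative.

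Put $z=\ev(\bar\Gamma)=x^{-1}+O(x^{-3})$, and write the inverse series as $x=z^{-1}+\sum_{k\ge1}b_kz^k$. The rule for changing variables is
\begin{equation}\label{change}
\Res_xA=-[z^{-1}]\Bigl(A\,\frac{dx}{dz}\Bigr).
\end{equation}
It gives $\Res_xz^{-k}=-kb_k$. Applying $\ev$ to the top part of the residue formula for $\Sigma_k$ gives $\Res_xz^{-k}=-k\Hz_k$. Thus $b_k=\Hz_k$ and $z=G$.

Finally, apply $\ev$ to the top part of (\ref{MN}). It shows that $\ev(\bar Q_i)$ solves (\ref{P}), so it equals $P_i$.
\end{proof}

In particular, $G$ and $P_i$ are homogeneous, of weights $-1$ and $0$.

\subsubsection{The relation}

By (\ref{gamma}) and Lemmas \ref{power} and \ref{average}, the $j$th term of (\ref{exact}) has weight at most
\[
2j+2-2j-2g=2-2g.
\]
Its part of that weight is obtained by replacing $\Gamma_j$ with $G^j$ and $Q_{i,j}$ with $P_i^j$, and removing the average. With $P^j=(P_1^j,\dots,P_n^j)$, the genus $g$ part of $\Phi$ is therefore
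\begin{equation}\label{top}
-\sum_{j\ge1}\frac{q^j}{j^2}\Res_x\Res_y\,G(x)^jG(y)^j\,
\frac{\Theta(P^j(x),P^j(y))}{(x-y)^{2g}}.
\end{equation}
Multiplying by $|B_{2g}|/4g$ and expanding $\Theta$ by Lemma \ref{theta} proves Theorem \ref{master}.\qed

\medskip

\noindent\textbf{Remark:} The genus zero input can be generated within the same formalism. The Murnaghan--Nakayama rule gives $\delta_\alpha\Sigma_k(\alpha)=\sum_\rho\epsilon(\alpha/\rho)\delta_\rho$. By Lemma \ref{ribbon}, $k\langle\Sigma_k\rangle=q^k\Res_x\langle\Gamma_k\prod_iQ_{i,k}\rangle$. The top part of this identity is
\[
k\,\Hz_k=\Res_x\,(q\,G\,P_1\cdots P_n)^k.
\]
With (\ref{G}) and (\ref{P}), this determines all the series order by order in $q$.

\subsection{Evaluation in the Socle}

\subsubsection{Arbitrary profiles}

We prove Theorem \ref{socle}. Define $N_j(\bmu)$ to be the coefficient of $p^\bmu$ in
\begin{equation}\label{N}
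\boxed{\ \mathcal N_j=-\frac{q^j}2\Res_x\Res_y\,(x-y)^2\,G(x)^jG(y)^j
\prod_{i=1}^n\frac{P_i(x)^j-P_i(y)^j}{j\,(x-y)}.\ }
\end{equation}
It vanishes for $j>d$.

Appending a simple profile to $\bmu$ does not change $N_j(\bmu)$. To see this, work with $n+1$ points, modulo $p_{n+1,2}^2$ and the $p_{n+1,k}$ with $k\ge3$. Since $G=x^{-1}+O(x^{-3})$, we have $\Res_xG^k=\delta_{k,1}$ and $\Res_xxG^k=\delta_{k,2}$. So (\ref{P}) gives $P_{n+1}=1+p_{n+1,2}\,x$, and the new factor in (\ref{N}) is $p_{n+1,2}$. In the other factors we may then set $p_{n+1,2}=0$, which returns the series for $n$ points.

We may therefore assume $n=2g+2$. Only $S=\{1,\dots,n\}$ occurs in Theorem \ref{master}, and $\int_{\Mb_{0,2g+2}}\kappa_{2g-1}=1$. Hence
\begin{equation}\label{powers}
\int_{\Ab^g_\bmu}\la=\frac{|B_{2g}|}{2g}\sum_{j=1}^dN_j(\bmu)\,j^{2g}.
\end{equation}

Now divide the $j$th term of (\ref{second}) by $j^{2g}$. The denominator becomes $(\text{length}\cdot\text{gap})^{2g}$, so the involution of Lemma \ref{swap} cancels all terms in pairs. The passage from (\ref{second}) to (\ref{top}) treats each $j$ separately. Applying it to this vanishing sum gives
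\begin{equation}\label{zero}
\sum_{j=1}^dN_j(\bmu)=0.
\end{equation}
Equations (\ref{powers}) and (\ref{zero}) give the formula for the integral. The equality of classes follows from (\ref{dd}), because Hurwitz classes are tautological (\cite{FP}, Prop.\ 1) and integration against $\la$ is injective on $R^{g-2}(\mathcal M_g)$ (\cite{Lo}, \cite{Fa}).

To compute $N_d$ we may set $q=0$ in $G$ and $P_i$. Then $G=1/x$, and (\ref{P}) reads $[x^{k-1}]P_i^k=kp_{i,k}$. So $P_i$ involves only $x$ and the variables $p_{i,k}$ with the same $i$. By Lagrange inversion, the solution of $X=vP_i(X)$ is $X=\sum_kp_{i,k}v^k$, and
\[
[x^{d-\ell}]P_i^d=\frac d\ell\,[v^d]X^\ell\qquad(1\le\ell\le d).
\]
Since $P_i$ has weight $0$, the coefficient of $\prod_{k\in\mu^i}p_{i,k}$ in $P_i^d/d$ is
\[
\frac{(\ell(\mu^i)-1)!}{|\Aut\mu^i|}\,x^{a_i+1}.
\]
The divided difference of $x^{a+1}$ is the complete symmetric polynomial $h_a(x,y)$, and $\prod_ih_{a_i}=\sum_\nu K_{\nu,\mathbf a}s_\nu$. For $\nu_1+\nu_2=2d-4$,
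\[
(x-y)^2s_\nu(x,y)=(x-y)\bigl(x^{\nu_1+1}y^{\nu_2}-x^{\nu_2}y^{\nu_1+1}\bigr).
\]
The coefficient of $x^{d-1}y^{d-1}$ here is $-2$ if $\nu_1=\nu_2$, and $0$ otherwise. This gives the stated value of $N_d$. Every $a_i$ is at most $d-2$, so $(d-2,d-2)$ dominates the decreasing rearrangement of $\mathbf a$. The Kostka number is therefore positive.

A nonzero real combination of $d$ distinct exponentials has at most $d-1$ real zeros, by Rolle's theorem. By (\ref{zero}), one zero of $s\mapsto\sum_jN_j(\bmu)j^s$ is $s=0$. So (\ref{powers}) vanishes for at most $d-2$ values of $g$.\qed

\subsubsection{Single cycles}

We prove Theorem \ref{pure}. Here $p^\bmu=q^d\prod_ip_{i,a_i+2}$ has degree $n$ in the variables $p$. Since $P_i=1$ at $p=0$, each of the $n$ factors of the product in (\ref{N}) vanishes there. We therefore need $G$ only at $p=0$, and $P_i$ only to first order in $p$.

At $p=0$ we have $\Hz_1=q$ and $\Hz_k=0$ for $k\ge2$. So $G=z$, where $x=z^{-1}+qz$. Define the Chebyshev polynomials $U_m(x)$ by
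\[
\sum_{m\ge0}U_m(x)v^m=\frac1{1-xv+qv^2},\qquad\text{so that}\quad
U_{e-1}=\frac{z^{-e}-q^ez^e}{z^{-1}-qz}.
\]
For $k,e\ge1$, rule (\ref{change}) gives
\begin{equation}\label{dual}
\Res_xz^kU_{e-1}=[z^0]\,z^k(z^{-e}-q^ez^e)=\delta_{k,e}.
\end{equation}
Thus $P_i=1+\sum_{e\ge2}p_{i,e}U_{e-1}(x)$ solves (\ref{P}) to first order in $p$.

By homogeneity, the coefficient of $\prod_ip_{i,a_i+2}$ in (\ref{N}) is a multiple of $q^d$, so we may set $q=1$. Write $x=z+z^{-1}$ and $y=w+w^{-1}$. Subtracting the generating functions of the $U_m$ at $x$ and at $y$ gives
\[
\frac{U_{a+1}(x)-U_{a+1}(y)}{x-y}=h_a(z,z^{-1},w,w^{-1}).
\]
By (\ref{dual}), for a polynomial $A$ the residue $\Res_xG^jA$ is the coefficient of $U_{j-1}$ in $A$. This coefficient equals $[z^j]\,(z-z^{-1})A(z+z^{-1})$. Therefore
\[
N_j(\bmu)=-\frac12\,[z^jw^j]\ (z-z^{-1})(w-w^{-1})(x-y)^2
\sum_\nu K_{\nu,\mathbf a}\,s_\nu(z,z^{-1},w,w^{-1}),
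\]
where $\nu$ runs over the partitions of $2d-4$ with at most four parts.

The product $(z-z^{-1})(w-w^{-1})(x-y)^2$ is the Vandermonde determinant of $(z,z^{-1},w,w^{-1})$. Put $l=\nu+(3,2,1,0)$. By the determinantal formula for Schur polynomials, its product with $s_\nu$ is
\[
\sum_{\pi\in S_4}\operatorname{sgn}(\pi)\,z^{\,l_{\pi(1)}-l_{\pi(2)}}\,w^{\,l_{\pi(3)}-l_{\pi(4)}}.
\]
Since $l$ is strictly decreasing, the two exponents can agree only if $l_1+l_4=l_2+l_3$. This means $\nu_1+\nu_4=\nu_2+\nu_3=d-2$. In that case the exponents agree and are positive for exactly four permutations:
\begin{itemize}
\item the even permutations $1234$ and $3412$, with $j=\nu_1-\nu_2+1$;
\item the odd permutations $1324$ and $2413$, with $j=\nu_1-\nu_3+2$.
\end{itemize}
Summing over these $\nu$, we find
\[
\boxed{\ N_j(\bmu)=\sum_\nu K_{\nu,\mathbf a}
\bigl(\delta_{j,\,\nu_1-\nu_3+2}-\delta_{j,\,\nu_1-\nu_2+1}\bigr).\ }
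\]
Substitution in (\ref{powers}) gives the formula of Theorem \ref{pure}. All of its terms are nonnegative, and the term $\nu=(d-2,d-2,0,0)$ is positive.\qed

\subsubsection{Examples}\label{examples}

\begin{enumerate}
\item Take four triple points, with $d=4$ and $g=1$. The shapes are $(2,2)$, $(2,1,1)$ and $(1,1,1,1)$, so
\[
\int\lambda_1=\tfrac1{12}\,(2\cdot15+3\cdot5+1\cdot3)=4.
\]
Dividing by $\int_{\Mb_{1,1}}\lambda_1=1/24$ gives $96$. This is the count of pencils with four ordered triple points in \cite{Li}.

\item Take six triple points, with $d=5$ and $g=2$. The shapes are $(3,3)$, $(3,2,1)$ and $(2,2,1,1)$, so
\[
\int\lambda_2\lambda_1=\tfrac1{120}\,(5\cdot624+16\cdot240+9\cdot80)=64.
\]
Since $\int_{\Mb_2}\lambda_2\lambda_1=1/5760$, the source map has degree $6!\cdot512$. The formula for the alternating Catalan numbers in \cite{FMNP} takes the value $512$ at $g=2$.

\item Take $d=4$ and $\bmu=((2,2),(2,2),(2,2),(3,1))$. The relevant terms of the factors in (\ref{N}) are $p_{i,2}+\frac{j-3}2(x+y)p_{i,2}^2$ for $i\le3$, and $(x+y)p_{4,3}$. Modulo $q^3$ we have
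\[
\Hz_1=q+q^2\sum_{i<i'}p_{i,2}\,p_{i',2},\qquad\Hz_2=q^2\sum_ip_{i,2},\qquad\Hz_k=0\quad(k\ge3).
\]
This gives $N_4=\frac14$, $N_3=0$ and $N_2=-\frac54$, so
\[
\int_{\Ab^g_\bmu}\la=\frac{|B_{2g}|}{8g}\,(4^g-1)(4^g-4).
\]
The integral vanishes at $g=1$, as it must: a product of three double transpositions in $S_4$ is never a $3$-cycle. So exceptional genera do occur in Theorem \ref{socle}.
\end{enumerate}

\end{document}
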